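\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mreg}{\mathscr{M}_{\mathrm{reg}}}
\newcommand{\Mo}{\mathscr{M}_{0}}
\newcommand{\Iso}{\operatorname{Iso}(\mathscr{M})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathcal{H}^3}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sinl}{sl}
\DeclareMathOperator{\Aut}{Aut}

\title[The lemniscatic minimal hypersurface]{A short proof of Tkachev's theorem on a periodic minimal hypersurface with Clifford cone singularities}
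\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be the lemniscatic sine, rescaled to period $2$. Tkachev proved that the equation $\sigma(x_1)\sigma(x_3)=\sigma(x_2)\sigma(x_4)$ defines a periodic stationary hypersurface in $\R^4$ whose singularities are isolated and modelled on the Clifford cone. We give a short proof that uses only the differential equation of $\sigma$ and calculations in one and two variables. Minimality follows from the fact that the $1$-Laplacian of $\sigma(s)\sigma(t)$ is a function of $\sigma(s)\sigma(t)$. In the whole open unit cube around each singular point, a substitution in one variable turns the hypersurface into the exact cone. We also shorten the proofs of the three companion theorems, on the isometry group, the topology and the theta series. In particular, the homology of the compact quotient is read off from its complement, which retracts onto four circles.
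\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Minimal hypersurfaces with isolated singularities are usually obtained by perturbing or gluing cones \cite{CHS,Smale}, and they can seldom be written down. In $\R^4$ the basic model is the \emph{Clifford cone}
$$
C=\{x_1^2+x_2^2=x_3^2+x_4^2\}.
$$
Tkachev \cite{Tk} recently studied a hypersurface that has a closed formula and infinitely many singularities of this type. Our aim is to prove his main results in full by shorter and more elementary arguments.

Let $\sinl$ be the lemniscatic sine, let $2\varpi$ be its real period, and put $\sigma(t)=\sinl(\varpi t)$ and $\gamma(t)=\sigma(t+\frac12)$. The hypersurface is
$$
\M=\{x\in\R^4:\ S(x)=0\},\qquad S(x)=\sigma(x_1)\sigma(x_3)-\sigma(x_2)\sigma(x_4).
$$
For $n\in\Z^4$ write $\epsilon_n=(-1)^{n_1+n_2+n_3+n_4}$, and set
$$
D_4=\{n\in\Z^4:\epsilon_n=1\},\qquad h=\tfrac12(1,1,1,1),\qquad h'=\tfrac12(1,1,1,-1),\qquad \Sigma=\Z^4\sqcup(h+D_4).
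$$
The principal result of \cite{Tk} is the following.

\begin{maintheorem}\label{thA}
\begin{enumerate}
\item[(a)] The set $\M$ is closed, real analytic and $D_4$-periodic. The points of $\M$ at which $DS=0$ are exactly those of $\Sigma$.
\item[(b)] The set $\Mreg=\M\setminus\Sigma$ is a real analytic minimal hypersurface, properly embedded in $\R^4\setminus\Sigma$.
\item[(c)] For $y\in\Sigma$, the quadratic part of $S$ at $y$ has the zero set
$$
C_y=\{x_1x_3=\epsilon_yx_2x_4\}\ \ \text{if }y\in\Z^4,\qquad C_y=\{x_1^2+x_3^2=x_2^2+x_4^2\}\ \ \text{if }y\in h+D_4,
$$
which is congruent to $C$. There is a real analytic diffeomorphism $\Phi$ from a neighbourhood $U$ of $0$ onto a neighbourhood of $y$ such that $\Phi(0)=y$, $d\Phi(0)=\Id$ and $\M\cap\Phi(U)=\Phi(C_y\cap U)$. The set $\M$ fails to be a topological manifold at $y$.
\item[(d)] The multiplicity one varifold of $\M$ is integral and stationary in $\R^4$. At $y\in\Sigma$ it has density $\pi/2$, and $C_y$ is its only tangent cone.
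\end{enumerate}
\end{maintheorem}

In \cite{Tk}, minimality is proved by expanding and factoring the mean curvature of $\{S=0\}$, and a second time by way of the addition theorem. The singular points are treated with Taylor expansions and a normalized analytic Morse lemma. Our proof needs no factorization, no addition theorem and no Morse lemma. Minimality comes from three identities in the plane, valid at every point. The map $\Phi$ is explicit, acts on each coordinate separately, and covers the whole open unit cube centred at $y$.

The proof of Theorem~\ref{thA} is complete at the end of Section~\ref{sec:thA}. The remaining sections treat the three companion theorems of \cite{Tk}. The first concerns the group $\Iso$ of isometries of $\R^4$ that preserve $\M$. Let
$$
f_1=e_1+e_3,\quad f_2=e_1-e_3,\quad f_3=e_2+e_4,\quad f_4=e_2-e_4,\qquad \F=\{\pm f_1,\dots,\pm f_4\},
$$
and let $W\cong W(B_4)$ be the group of the $384$ orthogonal maps that preserve $\F$.

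\begin{maintheorem}\label{thB}
\begin{enumerate}
\item[(a)] The periods of $\M$ are exactly the vectors of $D_4$.
\item[(b)] $\Iso=\{x\mapsto h'+L(x-h')+n:\ L\in W,\ n\in D_4\}\cong D_4\rtimes W$.
\item[(c)] The action of $\Iso$ on $\Sigma$ is transitive. The stabilizer of $0$ is the group, of order $128$, of those $L\in W$ that respect the splitting $\F=\{\pm f_1,\pm f_4\}\sqcup\{\pm f_2,\pm f_3\}$. It contains the involution
$$
A=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\qquad Ah=e_1,
$$
and $S(x)=Q(x)S(Ax)$ with $Q$ real analytic and $\frac12\le Q\le2$.
\item[(d)] The Voronoi cells of $h'+D_4$ form a regular honeycomb of $24$-cells with vertex set $\Sigma$, and $\Iso$ has index three in its symmetry group.
\end{enumerate}
\end{maintheorem}

The bounds in \cite{Tk} are $\frac14\le Q\le4$. For the topology, let $\Mo\subset\M$ be the union of the planes $\{x_i=a,\ x_j=b\}$ with $i\in\{1,3\}$, $j\in\{2,4\}$ and $a,b\in\Z$. For $n\in\Z^4$, the cube $P_n=n+[0,1]^4$ is the product of a square in the $(x_1,x_3)$-plane and a square in the $(x_2,x_4)$-plane. Let $T_n\subset\Mo$ be the product of their boundaries, and put $D_4^+=\{n\in D_4:n_1+n_3\text{ even}\}$.

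\begin{maintheorem}\label{thC}
\begin{enumerate}
\item[(a)] For $n\notin D_4$ the interior of $P_n$ is disjoint from $\M$. For $n\in D_4$ the set $K_n=\M\cap P_n$ is homeomorphic to the cone over $T_n$, with vertex $n+h$. The set $\M$ is the union of $\Mo$ and these cones, and distinct cones intersect only within $\Mo$.
\item[(b)] Both $\M$ and $\Mreg$ are connected.
\item[(c)] In the flat torus $\R^4/D_4$, the set $\M/D_4$ is a compact connected minimal hypersurface whose singular points are the three classes of $0$, $e_1$ and $h$. It has non-orientable regular part, Euler characteristic $3$, and integral homology
$$
H_0\cong\Z,\qquad H_1\cong\Z^4,\qquad H_2\cong\Z^6\oplus\Z_2,\qquad H_3=0.
$$
Its inclusion into the torus is an isomorphism on $H_1$.
\item[(d)] Its double cover $\M/D_4^+$ has orientable regular part, Euler characteristic $6$, and $H_3\cong\Z$.
\end{enumerate}
\end{maintheorem}

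The homology is found in \cite{Tk} from a cell decomposition and an explicit attaching map. We obtain it by duality from the complement, without any cells.

The last theorem describes $\M$ from the point $h'$, called a \emph{hole}. The \emph{frame coordinates} of a vector $y$ are the numbers $\xi_k$ with $y=\sum\xi_kf_k$. With $D_4^*=\Z^4\cup(h+\Z^4)$, put
$$
\Lambda=\tfrac12f_1+D_4^*,\qquad \vartheta_\Lambda(y;\tau)=\sum_{v\in\Lambda}e^{\pi\I\tau|v|^2+2\pi\I\langle v,y\rangle}.
$$

\begin{maintheorem}\label{thD}
Let $c_k=\gamma^2(\xi_k)$, and let $\mathcal{E}_j$ be the elementary symmetric functions of $c_1,\dots,c_4$. Then
$$
h'+y\in\M\iff\sum_{k=1}^4\arctan c_k=\frac\pi2\iff\mathcal{E}_2=1+\mathcal{E}_4\iff\vartheta_\Lambda(y;1+\I)=0.
$$
The function $-\I\,\vartheta_\Lambda(y;1+\I)$ equals $S(h'+y)$ times a positive real analytic function. The orthogonal maps that preserve $\Lambda$ are exactly the elements of $W$.
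\end{maintheorem}

\medskip
\noindent\textit{Background.}
The four theorems are Tkachev's, and so are the frame coordinates and the function $\phi$ of Section~\ref{sec:hole}. The first two identities of Lemma~\ref{lem:plane} occur in the proof of \cite[Lemma~3.1]{Tk}. The third is equivalent to a further identity there, and its logarithmic form is the two-variable relation behind Hoppe's separable solutions \cite[Section~II]{Hoppe}. Hoppe's calculation gives minimality away from the hyperplanes $x_k\in\Z$; it does not address the singularities. Splitting the $1$-Laplacian over a product is a device used in \cite{ST,HT}.

The cutoff and blow-up arguments for Theorem~\ref{thA}(d) are the standard ones, as in \cite{Tk}. We also follow \cite{Tk} in outline for Theorem~\ref{thC}(a),(b), for orientability, for the fact that isometries permute the holes, and in multiplying theta series of one variable. Proving an addition formula by differentiation is classical, as is retracting one side of a periodic surface onto a graph. An earlier example of Bryant \cite{Bryant} is discussed in Section~\ref{sec:remarks}. No result of \cite{Tk} or \cite{Hoppe} is assumed below.

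\medskip
\noindent\textit{Organization of the paper.}
Section~\ref{sec:lemn} lists the elementary properties of $\sigma$. Sections~\ref{sec:thA}, \ref{sec:hole}, \ref{sec:sym} and~\ref{sec:top} prove Theorems~\ref{thA}, \ref{thD}, \ref{thB} and~\ref{thC}, in this order.

\medskip
\noindent\textit{Notation.}
We write $J=(-\frac12,\frac12)$, and $B_r(y)$ for an open ball, with $B_r=B_r(0)$. The symbol $\Aut(D_4)$ denotes the group of orthogonal maps preserving $D_4$.

\section{The lemniscatic sine}\label{sec:lemn}

The function $s=\sinl$ is the real analytic solution of $s''=-2s^3$ with $s(0)=0$ and $s'(0)=1$. It satisfies $s'^2=1-s^4$, so it first reaches the value $1$ at $\varpi/2=\int_0^1(1-v^4)^{-1/2}dv$. By uniqueness of solutions, it is odd about $0$ and even about $\varpi/2$. Hence both $\sigma$ and $\gamma$ solve
\begin{equation}\label{ode}
f'^2=\varpi^2(1-f^4),\qquad f''=-2\varpi^2f^3,
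\end{equation}
and they have the following properties.
\begin{itemize}
\item The function $\sigma$ is odd, $\sigma(t+1)=-\sigma(t)$, $\sigma'(0)=\varpi$, and $\sigma'>0$ on $J$. Thus $\sigma=0$ exactly on $\Z$, and $|\sigma|\le1$ with equality exactly on $\frac12+\Z$.
\item The function $\gamma$ is even, $\gamma(0)=1$, $\gamma''(0)=-2\varpi^2$, $\gamma(\frac12)=0$, and $\gamma'<0$ on $(0,\frac12]$.
\end{itemize}
In particular, for $n\in\Z^4$,
\begin{align}
S(n+x)&=(-1)^{n_1+n_3}\bigl(\sigma(x_1)\sigma(x_3)-\epsilon_n\,\sigma(x_2)\sigma(x_4)\bigr),\label{atn}\\
S(n+h+x)&=(-1)^{n_1+n_3}\bigl(\gamma(x_1)\gamma(x_3)-\epsilon_n\,\gamma(x_2)\gamma(x_4)\bigr).\label{ath}
\end{align}

\section{Minimality and the singular points: proof of Theorem~\ref{thA}}\label{sec:thA}

\subsection{The mean curvature}
A regular level set of a function $F$ is minimal if and only if the $1$-Laplacian
$$
\Delta_1F:=|DF|^2\Delta F-D^2F(DF,DF)=|DF|^3\operatorname{div}\frac{DF}{|DF|}
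$$
vanishes on it. If $F(z,w)=f(z)-g(w)$, the Hessian is block diagonal, so
\begin{equation}\label{split}
\Delta_1F=\bigl(\Delta_1f-\Delta_1g\bigr)+\bigl(|Dg|^2\Delta f-|Df|^2\Delta g\bigr).
\end{equation}

\begin{lemma}\label{lem:plane}
The functions $\lambda(s,t)=\sigma(s)\sigma(t)$ and $p(s,t)=\sigma^2(s)+\sigma^2(t)$ satisfy
$$
|D\lambda|^2=\varpi^2(1-\lambda^2)\,p,\qquad \Delta\lambda=-2\varpi^2\lambda\,p,\qquad \Delta_1\lambda=-2\varpi^4\lambda(1-\lambda^4).
$$
\end{lemma}

\begin{proof}
Put $a=\sigma(s)$ and $b=\sigma(t)$. By \eqref{ode}, $|D\lambda|^2=\varpi^2[(1-a^4)b^2+a^2(1-b^4)]$ and $\Delta\lambda=-2\varpi^2(a^3b+ab^3)$. These are the first two identities. For the third,
$$
\Delta_1\lambda=\lambda_{ss}\lambda_t^2-2\lambda_{st}\lambda_s\lambda_t+\lambda_{tt}\lambda_s^2=-2\varpi^4\lambda\bigl[a^4(1-b^4)+(1-a^4)(1-b^4)+(1-a^4)b^4\bigr],
$$
and the bracket equals $1-a^4b^4$.
\end{proof}

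\begin{proof}[Proof of Theorem~\ref{thA}\,\textup{(a)}, \textup{(b)}]
The set $\M$ is the zero set of an analytic function, and it is $D_4$-periodic by \eqref{atn}. Write $S=\lambda(z)-\lambda(w)$, where $z=(x_1,x_3)$ and $w=(x_2,x_4)$. At a point of $\M$ the numbers $\lambda(z)$ and $\lambda(w)$ have a common value $\ell$, so
$$
|DS|^2=\varpi^2(1-\ell^2)\bigl(p(z)+p(w)\bigr).
$$
This vanishes exactly when all $\sigma(x_k)$ are $0$ or all are $\pm1$, that is, when $x\in\Z^4$ or $x\in h+\Z^4$. By \eqref{atn} and \eqref{ath}, the points of this form that lie in $\M$ are those of $\Sigma$. By the implicit function theorem, $\Mreg$ is an analytic hypersurface, and it is closed in $\R^4\setminus\Sigma$.

Now apply \eqref{split} to $S$ at a point of $\M$. Both terms in the first bracket equal $-2\varpi^4\ell(1-\ell^4)$. Both terms in the second equal $-2\varpi^4\ell(1-\ell^2)p(z)p(w)$. Hence $\Delta_1S=0$ on $\M$.
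\end{proof}

\subsection{Exact conical coordinates}

\begin{proof}[Proof of Theorem~\ref{thA}\,\textup{(c)}]
Define $\zeta:J\to\R$ by
$$
\zeta(t)=\frac{\sigma(t)}{\varpi}\quad\text{if }y\in\Z^4,\qquad\qquad \zeta(t)=t\,\sqrt{\frac{-\log\gamma(t)}{\varpi^2t^2}}\quad\text{if }y\in h+D_4.
$$
By Section~\ref{sec:lemn}, the radicand is analytic and positive on $J$ and equals $1$ at $t=0$. In both cases $\zeta$ is therefore analytic, with $\zeta(0)=0$ and $\zeta'(0)=1$. Also $\zeta'\ne0$ on $J$; in the second case this follows by differentiating $\gamma=e^{-\varpi^2\zeta^2}$.

For $x\in J^4$ put $z_k=\zeta(x_k)$. In the two cases, \eqref{atn} and \eqref{ath} read
$$
\pm S(y+x)=\varpi^2(z_1z_3-\epsilon_yz_2z_4),\qquad\qquad \pm S(y+x)=e^{-\varpi^2(z_1^2+z_3^2)}-e^{-\varpi^2(z_2^2+z_4^2)}.
$$
So $y+x\in\M$ if and only if $z\in C_y$, and we may take
$$
U=\zeta(J)^4,\qquad \Phi(z)=y+\bigl(\zeta^{-1}(z_1),\dots,\zeta^{-1}(z_4)\bigr).
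$$
Since $z=x+O(|x|^2)$, the same formulas show that $C_y$ is the zero set of the quadratic part of $S$.

Rotations by $\pi/4$ in the $(x_1,x_3)$- and $(x_2,x_4)$-planes, in the first case, and a permutation of coordinates take $C_y$ to $C$. As $C$ is a cone over a torus, the local homology group $H_2(\M,\M\setminus\{y\})$ is $\Z^2$. This cannot happen in a manifold.
\end{proof}

\subsection{Stationarity and tangent cones}

\begin{proof}[Proof of Theorem~\ref{thA}\,\textup{(d)}]
Let $y\in\Sigma$, and choose $B_\delta\subset U$ on which $\|d\Phi-\Id\|\le\frac12$. There $\Phi$ is Lipschitz and $|\Phi(z)-y|\ge|z|/2$. For small $r$ we get $\M\cap B_r(y)\subset\Phi(C_y\cap B_{2r})$, so $\Hm(\M\cap B_r(y))=O(r^3)$. Thus $\M$ has locally finite area and defines an integral varifold.

Let $X$ be a smooth vector field with compact support. Take a smooth $\chi_r:\R^4\to[0,1]$ that vanishes near $\Sigma$, equals $1$ at distance at least $r$ from $\Sigma$, and has $|D\chi_r|\le2/r$. By (b), $\int_\M\operatorname{div}_\M(\chi_rX)\,d\Hm=0$. Hence
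$$
\Bigl|\int_\M\chi_r\operatorname{div}_\M X\,d\Hm\Bigr|\le\int_\M|D\chi_r|\,|X|\,d\Hm=O(r^2),
$$
and letting $r\to0$ proves stationarity.

The maps $\Phi_r(z)=(\Phi(rz)-y)/r$ tend to the identity in $C^1_{\mathrm{loc}}$ as $r\to0$. For a continuous compactly supported function $g$ on $\R^4\times G(3,4)$ and small $r$, the area formula gives
$$
\int_{(\M-y)/r}g(x,T_x)\,d\Hm=\int_{C_y\cap B_{\delta/r}}g\bigl(\Phi_r(z),d\Phi_r(z)T_zC_y\bigr)\,j_r(z)\,d\Hm,
$$
where $T_x$ is the tangent space and $j_r$ is the tangential Jacobian of $\Phi_r$. Since $|\Phi_r(z)|\ge|z|/2$, the integrand on the right vanishes outside a fixed ball, and it tends uniformly to $g(z,T_zC_y)$. So $(\M-y)/r\to C_y$ as varifolds. The link of $C_y$ is a torus of area $2\pi^2$, so the density is $(2\pi^2/3)/(4\pi/3)=\pi/2$.
\end{proof}

\section{Coordinates centred at a hole: proof of Theorem~\ref{thD}}\label{sec:hole}

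\subsection{The symmetric form of the equation}
Put $\phi(t)=\arctan\gamma^2(t)-\frac\pi8$. This function is even, has period $1$, and decreases from $\frac\pi8$ to $-\frac\pi8$ on $[0,\frac12]$.

\begin{lemma}\label{lem:wave}
For all real $a$ and $b$ one has $\gamma(a+b)\gamma(a-b)=\tan\bigl(\phi(a)+\phi(b)\bigr)$.
\end{lemma}

\begin{proof}
Let $\mu(s,t)=\gamma(s)\gamma(t)$ and $q=\varpi^2(\gamma^2(t)-\gamma^2(s))$. By \eqref{ode},
$$
\mu_{ss}-\mu_{tt}=2\mu q,\qquad \mu_s^2-\mu_t^2=(1+\mu^2)q .
$$
Hence $\arctan\mu$ solves the wave equation. In other words, $V(a,b)=\arctan\mu(a+b,a-b)$ satisfies $V_{ab}=0$. Therefore $V(a,b)=V(a,0)+V(0,b)-V(0,0)=\phi(a)+\phi(b)$.
\end{proof}

Let $y=\sum\xi_kf_k=(\xi_1+\xi_2,\ \xi_3+\xi_4,\ \xi_1-\xi_2,\ \xi_3-\xi_4)$, and put $\phi_k=\phi(\xi_k)$ and $u=\phi_1+\phi_2+\phi_3+\phi_4$. Since $h'=h-e_4$, formula \eqref{ath} and Lemma~\ref{lem:wave} give
\begin{equation}\label{sym}
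S(h'+y)=\gamma(y_1)\gamma(y_3)+\gamma(y_2)\gamma(y_4)=\frac{\sin u}{\cos(\phi_1+\phi_2)\cos(\phi_3+\phi_4)}.
\end{equation}
Both cosines lie in $[\frac1{\sqrt2},1]$, and $|u|\le\frac\pi2$. So $S(h'+y)$ has the same sign as $u$, and $\M-h'=\{u=0\}$.

The expression for $y$ also gives the following dictionary.
\begin{equation}\label{dict}
\begin{aligned}
y\in D_4^+&\iff\xi\in\Z^4,\\
y\in D_4\setminus D_4^+&\iff\xi\in(\tfrac12+\Z)^4,\\
y\in D_4^*\setminus D_4&\iff\text{two of the $\xi_k$ lie in $\Z$ and two in $\tfrac12+\Z$}.
\end{aligned}
\end{equation}
The group $W$ acts on $\xi$ by signed permutations. Hence it preserves $u$, $D_4$ and $D_4^*$.

\subsection{The theta series}
We quote one classical formula, the expression of the lemniscatic cosine through Jacobi's theta functions \cite[\S\S22.11, 22.8]{WW}:
$$
\gamma(t)=\frac{\theta_2(t)}{\theta_4(t)},\qquad \theta_2(t)=\sum_{m\in\frac12+\Z}e^{-\pi m^2+2\pi\I mt},\qquad \theta_4(t)=\sum_{m\in\Z}(-1)^me^{-\pi m^2+2\pi\I mt}.
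$$
On the real line $\theta_4\ge1-2\sum_{m\ge1}e^{-\pi m^2}>0$.

\begin{proof}[Proof of Theorem~\ref{thD}]
The number $\sum\arctan c_k=u+\frac\pi2\in[0,\pi]$ is an argument of $\prod(1+\I c_k)$, whose real part is $1-\mathcal{E}_2+\mathcal{E}_4$. Together with \eqref{sym}, this gives the first two equivalences.

The set $\Lambda$ is the disjoint union of $(\frac12,0,\frac12,0)+\Z^4$ and $(0,\frac12,0,\frac12)+\Z^4$. The factor $e^{\pi\I m^2}$ equals $(-1)^m$ on $\Z$ and $e^{\pi\I/4}$ on $\frac12+\Z$. Summing over each of the two cosets, we find
\begin{align*}
\vartheta_\Lambda(y;1+\I)&=\I\,\theta_2(y_1)\theta_4(y_2)\theta_2(y_3)\theta_4(y_4)+\I\,\theta_4(y_1)\theta_2(y_2)\theta_4(y_3)\theta_2(y_4)\\
&=\I\,S(h'+y)\prod_{k=1}^4\theta_4(y_k).
\end{align*}

The shortest vectors of $\Lambda$ form $\frac12\F$, so an orthogonal map that preserves $\Lambda$ lies in $W$. Conversely, if $L\in W$, then $L\Lambda=\frac12Lf_1+D_4^*=\Lambda$, because $\frac12Lf_1\in\Lambda$.
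\end{proof}

\section{The isometry group: proof of Theorem~\ref{thB}}\label{sec:sym}

\emph{Parts \textup{(a)} and \textup{(b)}.}
The maps listed in (b) preserve $\M$, because $W$ preserves $u$ and $\M$ is $D_4$-periodic. Conversely, let $g\in\Iso$. It preserves $\Sigma$, the set of points where $\M$ is not a manifold. The smallest coset of a subgroup of $\R^4$ that contains $\Sigma$ is $D_4^*$. So $g$ preserves $D_4^*$, and hence also $D_4^*\setminus\Sigma=h'+D_4$. Thus $g(x)=h'+L(x-h')+n$ with $n\in D_4$ and $L\in\Aut(D_4)$, and $L$ preserves $\{u=0\}$.

The map $L$ permutes the $24$ shortest nonzero vectors $v$ of $D_4$. Eight of them form $\F$, and for these $u\ge\frac\pi4$ on the segment $[0,v]$. The other sixteen have frame coordinates $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$, and for these $u$ changes sign on $[0,v]$. Hence $L$ preserves $\F$. This proves (b), and (a) is the case $L=\Id$.

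\medskip
\emph{Part \textup{(c)}.}
We have $\Sigma-h'=D_4^*\setminus D_4$. By \eqref{dict}, the permutations and integer translations of $\xi$ act transitively on this set.

By (b), the stabilizer of $0$ consists of the $L\in W$ with $Lh'-h'\in D_4$. Now $h'=\frac12(f_1+f_4)$, so $Lh'=\frac12(\pm f_i\pm f_j)$ for some $i\ne j$. By \eqref{dict}, the condition holds exactly when $\{i,j\}$ is $\{1,4\}$ or $\{2,3\}$. This gives the stated group, of order $384/3=128$.

The matrix $A$ is the reflection that exchanges $f_2$ and $f_3$ and fixes $f_1$ and $f_4$. It sends $h=\frac12(f_1+f_3)$ to $\frac12(f_1+f_2)=e_1$. It also fixes $h'$ and preserves $u$. So \eqref{sym} gives $S(x)=Q(x)S(Ax)$ with
$$
Q=\frac{\cos(\phi_1+\phi_3)\cos(\phi_2+\phi_4)}{\cos(\phi_1+\phi_2)\cos(\phi_3+\phi_4)}\in\bigl[\tfrac12,2\bigr].
$$

\medskip
\emph{Part \textup{(d)}.}
It is classical that the Voronoi cells of $D_4$ form the regular $24$-cell honeycomb, with vertex set $D_4^*\setminus D_4$ \cite[Chapters~4 and~21]{CS}. Translation by $h'$ gives the first claim. The symmetries of the translated honeycomb are the isometries that preserve the set $h'+D_4$ of centres, so the index of $\Iso$ is $[\Aut(D_4):W]$.

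Each vector $v=\pm e_i\pm e_j$ determines a frame, formed by $\pm v$ and the shortest vectors of $D_4$ orthogonal to $v$. There are three such frames, one for each splitting of $\{1,2,3,4\}$ into pairs, and $\F$ is one of them. The group $\Aut(D_4)$ permutes them, and the action is transitive because the group contains the coordinate permutations. The stabilizer of $\F$ is $W$, so the index is $3$. \qed

\section{The topology: proof of Theorem~\ref{thC}}\label{sec:top}

\subsection{Cones, connectedness and orientation}
For (a), use \eqref{ath} with $x\in[-\frac12,\frac12]^4$, $z=(x_1,x_3)$ and $w=(x_2,x_4)$. It shows that $\M\cap P_n$ is given by $\mu(z)=\epsilon_n\mu(w)$, where $\mu(s,t)=\gamma(s)\gamma(t)$. The function $\mu$ decreases strictly from $1$ to $0$ along each segment from the centre of the square $[-\frac12,\frac12]^2$ to its boundary. Hence $\M\cap\partial P_n=T_n$, and $\M$ misses the interior of $P_n$ if $\epsilon_n=-1$. Moreover,
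$$
\kappa(z)=\frac{1-\mu(z)}{2\|z\|_\infty}\,z,\qquad\kappa(0)=0,
$$
is a homeomorphism of the square that fixes its boundary. If $\epsilon_n=1$, then $\kappa\times\kappa$ maps $K_n$ onto $\{\|z\|_\infty=\|w\|_\infty\le\frac12\}$, which is the straight cone over $T_n$. The cubes cover $\R^4$ and meet only along their boundaries, so (a) follows.

The set $\Mo$ is path connected, because it contains the lines of the integer grid and each of its planes meets them. By (a), $\M$ is path connected too. Each point of $\Sigma$ has a connected punctured neighbourhood in $\M$, so a separation of $\Mreg$ would extend to one of $\M$. This proves (b).

It follows that $\pm DS/|DS|$ are the only continuous unit normal fields on $\Mreg$. By \eqref{atn}, the translations in $D_4^+$ preserve them and those in $D_4\setminus D_4^+$ reverse them. So $\Mreg/D_4^+$ is orientable and $\Mreg/D_4$ is not. The subgroup $D_4^+$ has index two in $D_4$, and $\Sigma/D_4$ consists of the classes of $0$, $e_1$ and $h$. In view of Theorem~\ref{thA}, only the homological statements of (c) and (d) remain.

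\subsection{The complement}

\begin{lemma}\label{lem:wedge}
The set $\Omega=\{S>0\}/D_4^+$ deformation retracts onto a wedge of four circles. These circles represent the basis $f_1,\dots,f_4$ of $H_1(\R^4/D_4^+)=D_4^+$.
\end{lemma}

\begin{proof}
By \eqref{sym} and \eqref{dict}, $\Omega$ is the set $\{u>0\}$ in the cube $\xi\in[-\frac12,\frac12]^4$ with opposite faces identified. It contains the four coordinate circles, on which $u\ge\frac\pi4$. Let $m=m(\xi)$ be the second largest of $|\xi_1|,\dots,|\xi_4|$. On $\Omega$ we have $m<\frac12$, since otherwise two of the $\phi_k$ equal $-\frac\pi8$ and $u\le0$. For $0\le t\le1$, replace each $\xi_k$ by
$$
\operatorname{sgn}(\xi_k)\,\frac{\max(|\xi_k|-tm,\,0)}{1-2tm}.
$$
This homotopy fixes the values $\pm\frac12$ and respects the identifications. It does not increase any $|\xi_k|$, so it does not decrease $u$. It fixes the coordinate circles, where $m=0$, and at $t=1$ at most one coordinate is nonzero.
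\end{proof}

\subsection{The homology}
Let $\Gamma$ be $D_4$ or $D_4^+$, and put $\T=\R^4/\Gamma$, $X=\M/\Gamma$ and $Y=\T\setminus X$. The set $X$ is compact and, by Theorem~\ref{thA}, locally contractible. Such a subset of a closed oriented $4$-manifold has finitely generated homology, and duality gives
$$
H^k(X)\cong H_{4-k}(\T,Y);
$$
see \cite[Appendix and \S3.3]{Hatcher}. The translations in $D_4\setminus D_4^+$ change the sign of $S$. So $Y$ is one copy of $\Omega$ if $\Gamma=D_4$, and two copies if $\Gamma=D_4^+$.

By Lemma~\ref{lem:wedge}, $H_k(Y)=0$ for $k\ge2$. Let $\iota:H_1(Y)\to H_1(\T)$ be induced by inclusion. The groups $\ker\iota$ and $\tilde H_0(Y)$ are free, so the exact sequence of the pair $(\T,Y)$ yields
$$
H^0(X)\cong\Z,\qquad H^1(X)\cong\Z^4,\qquad H^2(X)\cong\Z^6\oplus\ker\iota,\qquad H^3(X)\cong\operatorname{coker}\iota\oplus\tilde H_0(Y),
$$
and the higher groups vanish.

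If $\Gamma=D_4$, then $Y$ is connected and $\iota$ is the inclusion $D_4^+\subset D_4$. So $H^2(X)\cong\Z^6$ and $H^3(X)\cong\Z_2$. By the universal coefficient theorem the homology groups are $\Z$, $\Z^4$, $\Z^6\oplus\Z_2$, $0$, and $\chi=3$. For $n\in D_4$, a path in $\M$ from $0$ to $n$ projects to a loop of class $n$. Hence $H_1(X)\to H_1(\T)$ is onto, and it is an isomorphism because both groups are $\Z^4$.

If $\Gamma=D_4^+$, then $\tilde H_0(Y)\cong\Z$ and $\iota$ is a surjection $\Z^8\to\Z^4$. The homology groups are $\Z$, $\Z^4$, $\Z^{10}$, $\Z$, and $\chi=6$. \qed

\section{Remarks and an open question}\label{sec:remarks}

\subsection{Relation to Bryant's Levi-flat example}
The first two identities of Lemma~\ref{lem:plane} imply that $f=\operatorname{artanh}\lambda$ is harmonic wherever $|\lambda|<1$. Thus $\Mreg$ is the zero set of the pluriharmonic function $f(x_1+\I x_3)-f(x_2+\I x_4)$, and it is Levi-flat.

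Bryant \cite{Bryant} classified the Levi-flat minimal hypersurfaces of $\mathbb{C}^2$. Up to isometry and homothety, exactly one of them has no continuous symmetries. It is periodic under a lattice of type $F_4$, and Bryant asked whether its singular points resemble Clifford cones. Since $\Iso$ is discrete, his classification indicates that $\M$ is the closure of this example. We have not compared the two parametrizations, and nothing above depends on this remark.

\subsection{The mechanism}
By \eqref{split}, the regular part of $\{f(z)=f(w)\}\subset\R^{2d}$ is minimal whenever $Df\ne0$ and both $\Delta_1f$ and $\Delta f/|Df|^2$ are functions of $f$. The choice $f=|z|^2$ gives the Clifford and Simons cones, and $f=\lambda$ gives $\M$.

\begin{question}
For $d\ge3$, is there a real analytic Morse function on a flat $d$-torus that has these two properties away from its critical points?
\end{question}

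\end{document}
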